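\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\agents}{\mathcal{N}}
\newcommand{\items}{\mathcal{M}}
\newcommand{\eflwc}{\mathrm{EFL}_{\mathrm{WC}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{EFL Allocations of Chores Always Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study indivisible chores with additive costs, for which EFX allocations are now known not to exist in general. We prove that every instance, with any number of agents, has an allocation that is \emph{envy-free up to one less-preferred chore} (EFL). In such an allocation, every agent with more than one chore can set aside a chore so that neither it nor the rest of her bundle costs her more than any other bundle. This answers a question of Gafni, Huang, Lavi and Talgam-Cohen. EFL implies both EF1 and 2-EFX, so the two general envy guarantees known for chores can always be achieved together. The proof starts from a market allocation and applies a new ascending procedure, in which agents displace one another and their cheapest chores play the role of money. By duality, EFL without commons exists for goods with $n-1$ copies each. It can fail when the numbers of copies differ.
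\end{abstract}

\section{Introduction}

This work asks how much envy can be avoided when indivisible chores are divided among agents with additive costs. The natural target, EFX, requires an agent's envy to vanish once \emph{any} chore is removed from her bundle. He and Tao~\cite{HT} recently showed that EFX can be impossible for every number $n\ge4$ of agents. We therefore look for the strongest guarantee that survives.

\head{Two guarantees for chores.}
Two general results are known. First, there is always an EF1 allocation, where envy vanishes once \emph{some} chore is removed~\cite{ACIW,BSV}. The removed chore may be arbitrarily costly, so EF1 gives no approximation of EFX. Second, there is always a 2-EFX allocation~\cite{GM}. This allows an agent with many small chores to carry twice the load of another, so it does not give EF1. To our knowledge, it was not known whether EF1 is compatible with any constant approximation of EFX.

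\head{Between EF1 and EFX.}
For goods, Barman et al.~\cite{BBKN} introduced EFL and proved that it always exists. EFL strengthens EF1 by bounding the removed item. Gafni et al.~\cite{GHLT} defined EFL for chores through their duality between chores and goods with copies. They left open the existence of both EFX and EFL for chores. With EFX refuted, EFL is the strongest notion in their hierarchy that could still hold in general.

\subsection{Our Results}

\noindent\textbf{Main result.}
We show that it does hold.

\begin{theorem}\label{thm:main}
Every instance with indivisible chores and nonnegative additive costs has an EFL allocation.
\end{theorem}

In particular, some allocation is simultaneously EF1 and 2-EFX (Corollary~\ref{cor:both}). Figure~\ref{fig:hierarchy} shows the resulting picture.

\begin{figure}[h]
\[
\begin{array}{ccccl}
\text{EFX} & \Longrightarrow & \text{EFL} & \Longrightarrow & \text{EF1 \ (exists \cite{ACIW,BSV})}\\
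\text{\small(may fail \cite{HT})} & & \text{\small(exists, Theorem~\ref{thm:main})} & \Longrightarrow & \text{2-EFX \ (exists \cite{GM})}
\end{array}
\]
\caption{Envy-based notions for additive chores. EFL implies both notions on the right.}
\label{fig:hierarchy}
\end{figure}

\head{A seating procedure.}
We start from Mahara's market allocation~\cite{Mahara}, which is EF1 in terms of prices. It violates EFL only where an agent holds a chore whose price exceeds that of a whole bundle. Passing that chore to someone else displaces his chores. Redistributing those changes other bundles, and can create envy in agents who were already satisfied.

Our procedure (Section~\ref{sec:seating}) avoids this by splitting each bundle into a \emph{fixed} part and a \emph{loose} part. The loose part leaves with its holder when she is displaced. An agent evaluates a bundle by her true cost for the fixed part plus the market price of the loose part. This evaluation never exceeds her true cost and never decreases over time. Yet up to one chore, it is exactly what she incurs by taking the bundle over. Hence an agent who picks the bundle she evaluates lowest stays satisfied for as long as she keeps it. With $m$ chores, the procedure ends within $m+1$ rounds.

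\head{Goods with copies.}
In Section~\ref{sec:copies} we return to the model of~\cite{GHLT}. EFL without commons ($\eflwc$) exists when every good has $n-1$ copies, as it does when every good has one copy. It can fail when the two kinds of goods are mixed.

\head{What we do not prove.}
We do not lower the factor 2 for approximate EFX, and we do not settle EFX for three agents. The seating procedure runs in polynomial time, but the market allocation it starts from comes from a fixed-point theorem.

\subsection{Additional Related Literature}

\noindent\textbf{Solution concepts.}
Exact EFX exists for chores when $m\le2n$, and when all agents but one rank the chores alike~\cite{KMS}. It also exists for three agents and at most eight chores~\cite{Zhang}, and for four agents with bi-valued costs~\cite{HT}. For general instances, Zhou and Wu~\cite{ZW} obtained $O(n^2)$-EFX, Garg, Murhekar and Qin~\cite{GMQ} obtained 4-EFX, and Garg and Murhekar~\cite{GM} obtained 2-EFX. A factor of $3+\varepsilon$ is achievable in polynomial time~\cite{Murhekar,QFLLC}, and no factor below $11/10$ is possible in general~\cite{QFLLC}. For goods, EF1 has been known to be compatible with $0.618$-EFX since the work of Amanatidis et al.~\cite{AMN}.

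\head{Markets and repairs.}
The closest work is~\cite{GM}, and we share its plan: take Mahara's allocation and then repair the bundles that contain a highly priced chore. The observation that such a chore can safely be given to any agent as her only chore comes from~\cite{GMQ,GM}. Their repair merges entire bundles, which loses EF1 (Example~\ref{ex:swap}). The pattern of displacements in our repair resembles the ascending auction of Demange, Gale and Sotomayor~\cite{DGS}.

\head{Relation between goods and chores.}
Envy without commons and the duality we use are due to Gafni et al.~\cite{GHLT}. Hosseini et al.~\cite{HSVX} showed that EFX may fail for a mixture of goods and chores under lexicographic preferences. Proposition~\ref{prop:copies} adapts their example.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Our model.}
There is a set $\agents$ of $n$ agents and a set $\items$ of $m$ chores. Agent $i$ has a cost $c_i(e)\ge0$ for each chore $e$, and $c_i(S)=\sum_{e\in S}c_i(e)$. An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of all the chores. We write $S-e$ for $S\setminus\{e\}$.

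\head{Fairness notions.}
The definition of EFL below is the one for chores in~\cite{GHLT}.

\begin{definition}\label{def:fair}
An allocation $A$ is one of the following if the stated condition holds for all $i\ne j$ with $|A_i|\ge2$:
\begin{itemize}
\item \textbf{EF1}: $c_i(A_i-e)\le c_i(A_j)$ for some $e\in A_i$;
\item \textbf{EFL}: $\max\{c_i(A_i-e),\,c_i(e)\}\le c_i(A_j)$ for some $e\in A_i$;
\item \textbf{$\alpha$-EFX}: $c_i(A_i-e)\le\alpha\, c_i(A_j)$ for every $e\in A_i$. The case $\alpha=1$ is \textbf{EFX}.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:implications}
EFX implies EFL, because in a bundle with two or more chores each chore survives the removal of another. EFL clearly implies EF1. It also gives $c_i(A_i)\le2c_i(A_j)$ whenever $|A_i|\ge2$, so it implies 2-EFX. None of these notions changes when an agent's costs are multiplied by a positive constant.
\end{remark}

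\head{Generic instances.}
An instance is \emph{generic} if all costs are positive and
\[
\prod_{r=1}^{k}c_{i_r}(e_r)\ \ne\ \prod_{r=1}^{k}c_{i_{r+1}}(e_r)
\]
for every $k\ge2$, all distinct agents $i_1,\dots,i_k$ (with $i_{k+1}=i_1$) and all distinct chores $e_1,\dots,e_k$.

\begin{lemma}\label{lem:generic}
It suffices to prove Theorem~\ref{thm:main} for generic instances with $m>n$.
\end{lemma}

\begin{proof}
If $m\le n$, give each agent at most one chore. Otherwise, note that genericity excludes only the zero sets of finitely many nonzero polynomials. So every instance is a limit of generic ones. Choose an EFL allocation for each instance in such a sequence. Since there are finitely many allocations, one of them occurs infinitely often, with the same chore $e$ for each pair $(i,j)$. The inequalities of Definition~\ref{def:fair} are weak, so they hold in the limit.
\end{proof}

\section{EFL for Chores}\label{sec:warmup}

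We begin with the starting point of the proof, and with two examples showing why more is needed.

\begin{definition}\label{def:supported}
An allocation $X$ is \textbf{supported} by prices $p:\items\to\mathbb{R}_{>0}$ at level $\rho>0$ if there are weights $x_1,\dots,x_n>0$ such that for every agent $i$:
\begin{enumerate}
\item[(S1)] $c_i(e)\ge x_i\,p(e)$ for all $e\in\items$, with equality for all $e\in X_i$;
\item[(S2)] $p(X_i)\ge\rho$;
\item[(S3)] $p(X_i-e)\le\rho$ for some $e\in X_i$.
\end{enumerate}
A chore is \textbf{high} if its price exceeds $\rho$.
\end{definition}

In a supported allocation, agent $i$ finds every bundle at least as costly as $x_i\rho$. So the allocation is EF1, and every agent without a high chore satisfies the EFL condition. The difficulty lies with the high chores, and no choice of prices removes it.

\begin{example}\label{ex:two}
There are two agents. Chore $h$ costs 25 to both. Five chores of type $a$ cost 2 to agent 1 and 4 to agent 2. Five chores of type $b$ cost 4 to agent 1 and 2 to agent 2.
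\end{example}

\begin{prop}\label{prop:nosupport}
In Example~\ref{ex:two}, no supported allocation is EFL.
\end{prop}

\begin{proof}
By symmetry, let agent 1 hold $h$. Then (S1) for $h$ gives $x_2\le x_1$. A chore of type $a$ has price at most $2/x_1<4/x_2$, so agent 1 holds all five of them. She therefore finds the other bundle to cost at most $20$. Whichever chore $e$ she sets aside, one of $\{e\}$ and $X_1-e$ contains $h$ and costs at least 25.
\end{proof}

The repair of~\cite{GM} lets the holder of a high chore hand it to the agent she envies most. In return she takes over that agent's entire bundle. This achieves 2-EFX, but not EF1.

\begin{example}\label{ex:swap}
Three identical agents share six chores of cost 1 and one chore of cost 10. Giving two small chores to everyone, and the large chore to one agent, is supported at level 2. After the swap, the bundles consist of four small chores, two small chores, and the large chore. This allocation is not EF1.
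\end{example}

The following consequence of Theorem~\ref{thm:main} and Remark~\ref{rem:implications} shows that this loss can always be avoided.

\begin{corollary}\label{cor:both}
Every additive chore instance has an allocation that is both EF1 and 2-EFX.
\end{corollary}

\section{Supported Allocations}\label{sec:market}

The next theorem is due to Mahara~\cite{Mahara}. To keep the paper self-contained, we include a short proof. It follows the strategy of~\cite{Mahara}: a fixed point over the weights, and then a reassignment along a forest.

\begin{theorem}[Mahara]\label{thm:market}
Every generic instance with $m>n$ has a supported allocation.
\end{theorem}

\begin{proof}
Let $\Delta=\{x\in\mathbb{R}^n_{\ge0}:\sum_ix_i=1\}$. For $x\in\Delta$ and a chore $e$, set
\[
p_x(e)=\Big(\max_i \frac{x_i}{c_i(e)}\Big)^{-1},\qquad
N_x(e)=\{i: c_i(e)=x_i\,p_x(e)\}.
\]
Prices are positive and continuous in $x$, and $c_i(e)\ge x_ip_x(e)$ for all $i$. The set $N_x(e)$ is nonempty and contains only agents of positive weight. Let $G_x$ be the bipartite graph that joins each chore $e$ to the agents in $N_x(e)$. Along a cycle of $G_x$, the two products in the definition of genericity would be equal. Hence $G_x$ is a forest.

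Call an allocation \emph{admissible at $x$} if it gives every chore $e$ to an agent in $N_x(e)$. Define
\[
\lambda(x)=\max_{Z\text{ admissible at }x}\ \min_i\ p_x(Z_i),\qquad
U_i(x)=\{e:N_x(e)=\{i\}\},
\]
and let $C_i=\{x\in\Delta: p_x(U_i(x))\le\lambda(x)\}$.

\emph{The sets $C_i$ cover $\Delta$.} Take an admissible $Z$ that attains $\lambda(x)$, and an agent $i$ with $p_x(Z_i)=\lambda(x)$. Then $U_i(x)\subseteq Z_i$, so $x\in C_i$.

\emph{Each $C_i$ is closed.} Let $x^t\to x$ with $x^t\in C_i$. For large $t$ we have $N_{x^t}(e)\subseteq N_x(e)$ for all $e$. Thus $U_i(x)\subseteq U_i(x^t)$, and every allocation admissible at $x^t$ is admissible at $x$. Therefore
\[
p_x(U_i(x))\le\liminf_t\, p_{x^t}(U_i(x^t))\le\limsup_t\,\lambda(x^t)\le\lambda(x).
\]

\emph{A common point.} Map $x$ to the convex hull of the unit vectors $\mathbf 1_i$ with $x\in C_i$. This correspondence has nonempty convex values and a closed graph, so Kakutani's theorem gives a fixed point $x$. There, $x\in C_i$ whenever $x_i>0$. If $x_i=0$, then $U_i(x)=\emptyset$ and again $x\in C_i$. Fix this $x$, drop it from the notation, and put $\rho=\lambda(x)$. We have
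\begin{equation}\label{eq:untied}
p(U_i)\le\rho\qquad\text{for all } i.
\end{equation}
If $\rho=0$, then every $U_i$ is empty and every chore has degree at least two in the forest $G$. This gives $2m\le m+n-1$, contradicting $m>n$. So $\rho>0$. In particular every agent has a neighbor in $G$, and all weights are positive.

\emph{Reassignment.} Start from an admissible $Z$ with $p(Z_i)\ge\rho$ for all $i$. Root each tree of $G$ at an agent, and process the agents in order of nondecreasing depth. Chores will only be passed downward. So at her turn, agent $i$ holds $Z_i$ and possibly, in addition, her parent chore.

She keeps $U_i$, together with her parent chore if she holds it. Every other chore she holds is her child and has a second neighbor, who is a child of that chore. She adds these chores one at a time until the price of what she keeps is at least $\rho$. This is possible because $p(Z_i)\ge\rho$. She passes each unused chore to one of its children. Her bundle does not change afterwards.

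The result is admissible, so (S1) holds, and (S2) holds by construction. If agent $i$ added a chore, then removing the last one added leaves a price below $\rho$. If she added none, remove her parent chore, or any chore if she does not hold it. This leaves a subset of $U_i$, and~\eqref{eq:untied} gives (S3).
\end{proof}

\section{Existence of EFL}\label{sec:seating}

Fix an allocation $X$ supported by $p$ at level $\rho$. After dividing each $c_i$ by $x_i$, we may assume that
\begin{equation}\label{eq:norm}
c_i(e)\ge p(e)\ \text{ for all $i$ and $e$},\qquad c_i(e)=p(e)\ \text{ for all } e\in X_i.
\end{equation}

\subsection{The Seating Procedure}

The procedure maintains $n$ \emph{seats}. Seat $s$ carries a set $F_s$ of \emph{fixed} chores and a set $L_s$ of \emph{loose} chores, and is either vacant or occupied by one agent. An agent $i$ without a seat is \emph{waiting}, and carries a set $D_i$ of chores called her \emph{load}.

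\begin{definition}
The \textbf{view} of seat $s$ by agent $i$ is $V_i(s)=c_i(F_s)+p(L_s)$.
\end{definition}

\noindent\textbf{Initialization.} Create one seat $s$ for each agent $i$.
\begin{itemize}
\item If $X_i$ has no high chore, then $i$ occupies $s$, with $F_s=\emptyset$ and $L_s=X_i$.
\item If $X_i$ has a high chore $h$, then $s$ is vacant, with $F_s=\{h\}$ and $L_s=\emptyset$. Agent $i$ waits with load $D_i=X_i-h$.
\end{itemize}
In the second case the chore removed in (S3) must be $h$. So $h$ is the only high chore of $X_i$, and $p(D_i)\le\rho$.

\head{Rounds.} While some waiting agent has a nonempty load, let $u$ be a waiting agent whose load has the highest price. Put $y=p(D_u)>0$, and do the following.
\begin{enumerate}
\item \emph{Fix.} At every seat $s$, as long as $p(L_s)\ge y$, move an arbitrary chore from $L_s$ to $F_s$.
\item \emph{Choose.} Let $s^*$ minimize $V_u(s)$ over all seats, vacant or occupied.
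\item \emph{Exchange.} If $s^*$ has an occupant $v$, then $v$ leaves and waits with load $D_v=L_{s^*}$. Agent $u$ occupies $s^*$, and her load becomes the new $L_{s^*}$.
\end{enumerate}

\noindent\textbf{Output.} Assign the remaining waiting agents to the vacant seats arbitrarily. The agent at seat $s$ receives $F_s\cup L_s$.

\medskip
The fixed sets, loose sets and loads always partition $\items$, and there are always as many waiting agents as vacant seats. An occupied seat never becomes vacant, so a vacant seat carries one high chore and nothing else. At the end all loads are empty. The output is therefore an allocation.

\subsection{Analysis}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] The load of a waiting agent $i$, and the loose set of a seat occupied by $i$, are subsets of $X_i$.
\item[(b)] The value $y$ is at most $\rho$ and never increases from one round to the next.
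\item[(c)] There are at most $m+1$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds initially. Fixing only shrinks loose sets. In an exchange, an agent's load becomes her loose set, or her loose set becomes her load.

For (b), the initial loads have price at most $\rho$. The only load created in a round is the old $L_{s^*}$, whose price is below $y$ after step 1.

For (c), the seat chosen in a round is left with a loose set of price $y$. By (b), step 1 of the next round fixes at least one of these chores. A fixed chore stays fixed, so there are at most $m$ rounds after the first.
\end{proof}

The next lemma is what protects an agent after she has chosen a seat.

\begin{lemma}[Views only rise]\label{lem:views}
For every agent $i$ and seat $s$, the view $V_i(s)$ never decreases. At all times,
\[
\rho\ \le\ V_i(s)\ \le\ c_i(F_s\cup L_s).
\]
\end{lemma}

\begin{proof}
The upper bound follows from~\eqref{eq:norm}. Initially, the view of an occupied seat is at least $\rho$ by (S2). The view of a vacant seat is $c_i(h)\ge p(h)>\rho$. Fixing a chore $e$ changes a view by $c_i(e)-p(e)\ge0$. An exchange keeps $F_{s^*}$, and replaces a loose set of price below $y$ with one of price $y$.
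\end{proof}

An exchange can raise the loose price of a seat, but never by more than the price of one of its fixed chores.

\begin{lemma}[One chore covers the difference]\label{lem:witness}
After step 1 of any round, every seat $s$ has a chore $e\in F_s$ with
\[
p(L_s)+p(e)\ \ge\ y.
\]
\end{lemma}

\begin{proof}
We use induction on the rounds. If step 1 moves a chore at $s$, let $e$ be the last chore moved. Just before that move the loose set had price at least $y$, as required.

Otherwise $p(L_s)<y$ at the start of the round. In the first round, every occupied seat has loose price at least $\rho\ge y$. So $s$ is vacant, and its high chore has price above $\rho\ge y$. In a later round, $s$ cannot be the seat chosen in the previous round, whose loose price is at least $y$ by Lemma~\ref{lem:basic}(b). Hence $s$ has not changed since step 1 of the previous round. The chore that worked then still works, because $y$ has not increased.
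\end{proof}

\begin{theorem}\label{thm:seating}
Given a supported allocation and its prices, the seating procedure outputs an EFL allocation in polynomial time.
\end{theorem}

\begin{proof}
The running time follows from Lemma~\ref{lem:basic}(c). Let $A$ be the output, and fix an agent $u$. While she occupies a seat, its set of chores $F_s\cup L_s$ does not change. We distinguish three cases by how she obtained her final seat.

\emph{She obtained it in the output step.} Then $|A_u|=1$ and there is nothing to prove.

\emph{She has occupied it since the initialization.} Then $A_u=X_u$ has no high chore. By (S3) and~\eqref{eq:norm}, some $e\in A_u$ satisfies $c_u(A_u-e)\le\rho$ and $c_u(e)\le\rho$. By Lemma~\ref{lem:views}, $c_u(A_j)\ge\rho$ for all $j$.

\emph{She obtained it in a round.} Consider the last round in which she chose a seat. Let $F$ and $L$ be the fixed and loose sets of that seat after step 1, let $D$ be her load, and put
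\[
\tau=c_u(F)+p(L).
\]
At that moment $\tau$ was her smallest view of any seat. By Lemma~\ref{lem:views},
\begin{equation}\label{eq:others}
c_u(A_j)\ge\tau\qquad\text{for all } j.
\end{equation}
Her final bundle is $A_u=F\cup D$. By Lemma~\ref{lem:basic}(a) and~\eqref{eq:norm}, we have $c_u(D)=p(D)=y$. Let $e\in F$ be the chore given by Lemma~\ref{lem:witness}. Then $c_u(e)\le c_u(F)\le\tau$, and
\[
c_u(A_u-e)\ =\ c_u(F)-c_u(e)+y\ \le\ c_u(F)-p(e)+y\ \le\ c_u(F)+p(L)\ =\ \tau.
\]
Together with~\eqref{eq:others}, this is the EFL condition for $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:generic}, Theorem~\ref{thm:market} and Theorem~\ref{thm:seating}.
\end{proof}

\begin{example}
In Example~\ref{ex:two}, give $h$ and the $a$-chores to agent 1, and the $b$-chores to agent 2. This is supported at level 10 by $p(h)=25$ and $p(a)=p(b)=2$. Agent 1 waits, and the seat carrying $h$ is vacant. Table~\ref{tab:run} follows the other seat.

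The agents displace each other until, in round 5, agent 1 prefers the vacant seat. She ends with $\{h,a\}$, and agent 2 ends with the remaining nine chores. These cost 28 to agent 1, which is more than $h$. Agent 2 has cost 26 and finds the other bundle to cost 29. The allocation is EFL.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\toprule
Round & $u$ & $y$ & Fixed after step 1 & Loose after step 1 & View of $u$\\
\midrule
1 & 1 & 10 & $b$ & $4b$ & 12\\
2 & 2 & 8 & $2a+b$ & $3a$ & 16\\
3 & 1 & 6 & $2a+3b$ & $2b$ & 20\\
4 & 2 & 4 & $4a+3b$ & $a$ & 24\\
5 & 1 & 2 & $4a+5b$ & none & 28\\
\bottomrule
\end{tabular}
\caption{The seating procedure on Example~\ref{ex:two}. The vacant seat has view 25 throughout.}
\label{tab:run}
\end{table}

\section{Goods with Copies}\label{sec:copies}

In the model of~\cite{GHLT}, each good comes in a given number of copies, and agents have nonnegative additive valuations $v_i$. An \emph{exclusive} allocation $B$ hands out all copies and gives no agent two copies of the same good. We view each $B_i$ as a set of goods. The allocation is $\eflwc$ if for all $i\ne j$, either $|B_j\setminus B_i|\le1$ or some $g\in B_j\setminus B_i$ satisfies
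\[
v_i(B_i\setminus B_j)\ \ge\ \max\{v_i((B_j\setminus B_i)-g),\ v_i(g)\}.
\]
With one copy of each good this is EFL for goods, which always exists~\cite{BBKN}. The duality of~\cite{GHLT} turns Theorem~\ref{thm:main} into the opposite extreme.

\begin{corollary}\label{cor:copies}
If every good has $n-1$ copies, then an exclusive $\eflwc$ allocation exists.
\end{corollary}

\begin{proof}
Treat each good as a single chore with costs $c_i=v_i$, and take an EFL allocation $A$. Let $B_i$ consist of all goods outside $A_i$. Every good then goes to exactly $n-1$ agents. For $i\ne j$ we have $B_j\setminus B_i=A_i$ and $B_i\setminus B_j=A_j$, so the two conditions coincide.
\end{proof}

The two extremes cannot be combined, as the following adaptation of an example of Hosseini et al.~\cite{HSVX} shows.

\begin{prop}\label{prop:copies}
An exclusive $\eflwc$ allocation may not exist for four agents, even if every good has one or three copies.
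\end{prop}

\begin{proof}
There is a good $g$ with one copy, and two groups $P$ and $Q$ of three goods, each good with three copies. Everyone values $g$ at 8. Agents 1 and 2 value the goods of $P$ at $64,32,16$ and those of $Q$ at $4,2,1$. For agents 3 and 4 the roles of $P$ and $Q$ are reversed.

Suppose $B$ is $\eflwc$. By symmetry, let agent 1 hold $g$. Let $A_i$ be the set of goods in $P\cup Q$ that agent $i$ does not receive. These sets partition $P\cup Q$. We use one consequence of the definition: if $B_j\setminus B_i$ contains a good that $i$ values above all of $B_i\setminus B_j$, then $|B_j\setminus B_i|=1$.

Suppose first that $A_1\cap P=\emptyset$. Agent 2 values $B_2\setminus B_1=A_1$ at most 7, while $B_1\setminus B_2=A_2\cup\{g\}$. Hence $A_2=\emptyset$. For $i\in\{3,4\}$ we then have $B_i\setminus B_2=\emptyset$ and $B_2\setminus B_i=A_i$, so $|A_i|\le1$. This contradicts $P\subseteq A_3\cup A_4$.

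Suppose next that $A_1\cap P\ne\emptyset$. Some $j\ne1$ has $A_j\cap P=\emptyset$. Agent 1 values $B_1\setminus B_j=A_j\cup\{g\}$ at most 15, while $B_j\setminus B_1=A_1$ contains a good worth at least 16. Hence $A_1$ is a single good of $P$. Agents 3 and 4 value it below $g$, so comparing with agent 1 forces $A_3=A_4=\emptyset$. Now $B_2\setminus B_3$ is empty while $B_3\setminus B_2=A_2$ has five goods, a contradiction.
\end{proof}

\section{Discussion}

For additive chores, the hierarchy EFX $\Rightarrow$ EFL $\Rightarrow$ EF1 is now settled for general $n$: the first notion can fail, and the other two always exist. Some loss of efficiency is unavoidable for EFL. Take two agents and three chores with cost pairs $(4,4)$, $(0,1)$ and $(1,0)$. In a Pareto optimal allocation each agent holds the chore that is free for her, and whoever also holds the first chore violates EFL.

Three questions seem most pressing. The first is whether a factor below 2 is possible for EFX. Our procedure does not give one, since the chore that an agent sets aside may cost as much as the rest of her bundle. The second is whether EFL can be computed in polynomial time. By Theorem~\ref{thm:seating}, only the starting allocation stands in the way. The third is whether EFL extends to unequal entitlements, where one agent can no longer simply take over another's seat.

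\begin{thebibliography}{99}\small

\bibitem{AMN} G.~Amanatidis, E.~Markakis and A.~Ntokos. Multiple birds with one stone: Beating 1/2 for EFX and GMMS via envy cycle elimination. \emph{Theoretical Computer Science}, 2020.

\bibitem{ACIW} H.~Aziz, I.~Caragiannis, A.~Igarashi and T.~Walsh. Fair allocation of indivisible goods and chores. \emph{Autonomous Agents and Multi-Agent Systems}, 2022.

\bibitem{BBKN} S.~Barman, A.~Biswas, S.~K.~Krishnamurthy and Y.~Narahari. Groupwise maximin fair allocation of indivisible goods. In \emph{AAAI}, 2018.

\bibitem{BSV} U.~Bhaskar, A.~R.~Sricharan and R.~Vaish. On approximate envy-freeness for indivisible chores and mixed resources. In \emph{APPROX/RANDOM}, 2021.

\bibitem{DGS} G.~Demange, D.~Gale and M.~Sotomayor. Multi-item auctions. \emph{Journal of Political Economy}, 1986.

\bibitem{GHLT} Y.~Gafni, X.~Huang, R.~Lavi and I.~Talgam-Cohen. Unified fair allocation of goods and chores via copies. arXiv:2109.08671, 2021.

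\bibitem{GM} J.~Garg and A.~Murhekar. Existence of 2-EFX allocations of chores. In \emph{AAAI}, 2026.

\bibitem{GMQ} J.~Garg, A.~Murhekar and J.~Qin. Constant-factor EFX exists for chores. In \emph{STOC}, 2025.

\bibitem{HT} W.~He and B.~Tao. EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872, 2026.

\bibitem{HSVX} H.~Hosseini, S.~Sikdar, R.~Vaish and L.~Xia. Fairly dividing mixtures of goods and chores under lexicographic preferences. In \emph{AAMAS}, 2023.

\bibitem{KMS} Y.~Kobayashi, R.~Mahara and S.~Sakamoto. EFX allocations for indivisible chores: Matching-based approach. arXiv:2305.04168, 2023.

\bibitem{Mahara} R.~Mahara. Existence of fair and efficient allocation of indivisible chores. In \emph{SODA}, 2026.

\bibitem{Murhekar} A.~Murhekar. A polynomial-time algorithm for constant-factor EFX allocations of chores. arXiv:2611.21387, 2026.

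\bibitem{QFLLC} G.~Qin, Q.~Fang, M.~Li, W.~Liu and X.~Chen. Polynomial-time approximate EFX for chores via flow and matching. arXiv:2611.07468, 2026.

\bibitem{Zhang} X.~Zhang. EFX allocations for three agents and seven or eight chores. arXiv:2609.10585, 2026.

\bibitem{ZW} S.~Zhou and X.~Wu. Approximately EFX allocations for indivisible chores. \emph{Artificial Intelligence}, 2024.

\end{thebibliography}

\end{document}
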